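\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[center]{titlesec}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\titlelabel{\thetitle.\quad}
\titleformat*{\section}{\centering\large\scshape}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{0.6em}{}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Scal}{\mathrm{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rea}{Re}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Ham}{\mathscr{H}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\Ct}{C^{2,\alpha}_{-\tau}}
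\renewcommand{\phi}{\varphi}

\title{\textsc{A short proof of spinorial energy monotonicity\\ for asymptotically Euclidean Ricci flow}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baldauf and Ozuch proved that on spin, asymptotically Euclidean manifolds with nonnegative scalar curvature, Ricci flow is the gradient flow of the min-max value of a spinorial energy. This paper gives a short proof. After one square is subtracted, the energy density is quadratic at infinity and equals minus Perelman's density up to a divergence. These two facts determine its first variation. The proof needs neither Witten's mass formula nor a formula for the variation of the spin connection, and Witten spinors are never differentiated in time.
\end{abstract}

\section{Introduction}

The Lichnerowicz formula ties the Dirac operator to scalar curvature. Witten \cite{W} used it to prove the positive mass theorem for asymptotically Euclidean (AE) spin manifolds. Perelman \cite[Rem.\ 1.3]{P} noticed that it has a weighted version, whose curvature term is the integrand of his $\mathcal{F}$-functional. Baldauf and Ozuch \cite{BO1,BO2} combined the two ideas and described AE Ricci flow as the gradient flow of the energy of a spinor. The aim of this paper is to derive their theorem directly from the Lichnerowicz formula.

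For a function $f$ on a spin manifold $(M^n,g)$ with Dirac operator $D$, write
\[
 D_f=D-\tfrac12(\nabla f)\cdot\,,\qquad
 \Scal_f=\Scal+2\Delta f-|\nabla f|^2,\qquad
 \Ric_f=\Ric+\Hess_f .
\]
Suppose that $n\ge 3$ and that $g$ is AE of order $\tau>\frac{n-2}{2}$. Fix a spinor $\psi_0$ which is constant and of unit length near infinity. A spinor $\psi$ and a function $f$ are called \emph{admissible} if $\psi-\psi_0$ and $f$ belong to the weighted H\"older space $\Ct$; Section \ref{sec:AE} recalls the definitions. The energy of an admissible pair, as defined in \cite{BO2}, is
\begin{equation}
 \E_g(\psi,f)=\int_M\Big(4|\nabla\psi|^2+\Scal_f(|\psi|^2-1)\Big)e^{-f}dV .
\end{equation}
Its critical points can be read off from an exact formula.

\begin{theorem}[Critical points]\label{thm:crit}
Let $(M^n,g)$ be spin and AE of order $\tau>\frac{n-2}{2}$, with $\Scal\ge0$. Exactly one admissible pair $(\psi_g,f_g)$ solves
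\begin{equation}\label{eq:system}
 \Scal_f=0,\qquad D_f\psi=0 .
\end{equation}
Set $\kappa(g)=\int_M|\nabla\psi_g|^2e^{-f_g}dV$. Then every admissible pair satisfies
\begin{equation}\label{eq:normal}
 \E_g(\psi,f)=4\kappa(g)+\int_M\Big(4|D_f\psi|^2-|\nabla(f-f_g)|^2\Big)e^{-f}dV .
\end{equation}
The pair $(\psi_g,f_g)$ is the only critical point of $\E_g$, and
\[
 \E_g(\psi_g,f_g)=\max_f\min_\psi\E_g(\psi,f)=4\kappa(g).
\]
\end{theorem}

In \cite{BO2} the letter $\kappa$ denotes both the min-max value and the Dirichlet energy of $\psi_g$. These differ by a factor of $4$, and the constant $-\frac12$ below belongs to the second. With this normalization, the main theorem of \cite{BO2} is the following.

\begin{theorem}[Monotonicity]\label{thm:mono}
Let $(M^n,g(t))$ be a spin, AE Ricci flow of order $\tau>\frac{n-2}{2}$, with $\Scal\ge0$. At each time, $\E_{g(t)}$ has a unique critical point $(\psi,f)$, which is of min-max type, and
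\begin{equation}\label{eq:mono}
 \frac{d}{dt}\kappa(g(t))=\frac{d}{dt}\int_M|\nabla\psi|^2e^{-f}dV=-\frac12\int_M|\Ric+\Hess_f|^2e^{-f}dV .
\end{equation}
The $L^2(e^{-f}dV)$-gradient of $\kappa$ is $\frac14\Ric_f$. Thus Ricci flow is the downward gradient flow of $\kappa$, up to diffeomorphisms and a constant rescaling of time.
\end{theorem}

The proof rests on the functional
\begin{equation}\label{eq:H}
 \Ham=\E_g(\psi,f)-4\int_M|D_f\psi|^2e^{-f}dV .
\end{equation}
By the Lichnerowicz formula, its integrand is $-\Scal_fe^{-f}$ plus a divergence. Its compactly supported variations are therefore those of $-\mathcal{F}$, where $\mathcal{F}=\int\Scal_fe^{-f}dV$. The integrand is also quadratic in the decaying quantities, so dominated convergence extends this to all variations. In particular $\Ham$ does not depend on $\psi$. Varying $f$ then gives Theorem \ref{thm:crit}, and varying $g$ gives Theorem \ref{thm:mono}.

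Baldauf and Ozuch gave two proofs of \eqref{eq:mono}. The first \cite{BO1} establishes a weighted Witten formula and identifies the resulting weighted mass with $-\lambda_{\mathrm{ALE}}$, where $\lambda_{\mathrm{ALE}}$ is the renormalized Perelman functional of Deruelle and Ozuch. It then quotes the first variation of that functional from \cite{DO}, which builds on work of Haslhofer \cite{H1}; see also \cite[Thm.\ 8]{H2}. The second \cite{BO2} differentiates $|\nabla\psi|^2$ on a generalized cylinder, computes the divergence of a spinorial 3-tensor with a weighted Ricci identity, and evaluates the resulting boundary terms. It also has to construct the time derivative of the Witten spinor. None of these steps occurs here, and no boundary integral with a nonzero limit has to be evaluated. The scalar curvature need not be integrable.

Several ingredients are borrowed. On closed manifolds the identity $\Ham=-\mathcal{F}$ is immediate from Perelman's remark. It is written out by Chow and Fong \cite[\S1.1]{CF}, and Baldauf \cite{B} expresses Perelman's entropy through harmonic spinors in that setting. On AE manifolds the identity fails, and $\mathcal F$ may diverge. As noted in \cite{BO2}, the minimum of the energy over spinors is then a weighted form of the Regge--Teitelboim Hamiltonian \cite{RT}. Removing a divergence from the scalar curvature to leave a quadratic Lagrangian is a classical device in general relativity. The last term of \eqref{eq:normal} appears in \cite{BO2} for compactly supported $f-f_g$, and the final use of the Bianchi identity is the same as there. The solvability of \eqref{eq:system} is known \cite{PT,LP,BO1} and is reproved for completeness. The contribution of this paper is the cutoff argument of Proposition \ref{prop:var}, and the observation that it replaces both the mass formulas and the spinorial variational formulas.

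Section \ref{sec:background} fixes notation and states the results that are quoted. Section \ref{sec:var} computes the variation of $\Ham$. Section \ref{sec:energy} proves both theorems for $\tau<n-2$, which is the range assumed in \cite[App.\ A.1]{BO2} and can always be reached by lowering $\tau$. Appendix \ref{sec:fast} checks that for larger $\tau$ the critical point still decays at the stated rate.

\section{Spinors on asymptotically Euclidean manifolds}\label{sec:background}

\subsection{Asymptotically Euclidean metrics.}\label{sec:AE}

Let $M^n$, $n\ge3$, be a connected spin manifold without boundary. Fix coordinates $x$ identifying the complement of a compact set $K$, called the end, with the exterior of a ball in $\R^n$. Let $r\ge1$ be a smooth function equal to $|x|$ near infinity. A smooth metric is \emph{AE of order $\tau$} if
\begin{equation}\label{eq:AE}
 \partial^k(g_{ij}-\delta_{ij})=O(r^{-\tau-k})\qquad\text{for all }k\ge0 .
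\end{equation}
The space $C^k_\beta$ has norm $\sum_{i\le k}\sup r^{i-\beta}|\nabla^iv|$, and $C^{k,\alpha}_\beta$ is its H\"older version \cite[\S9]{LP}, with $\alpha\in(0,1)$ fixed. A \emph{$C^1$ family} of AE metrics, admissible functions or admissible spinors is one whose difference from a fixed member is a $C^1$ path in $\Ct$. An \emph{AE Ricci flow} is a solution of $\partial_tg=-2\Ric$ which starts at an AE metric and, as usual, has bounded curvature on compact time intervals.

Until the appendix, assume that $\frac{n-2}{2}<\tau<n-2$. The lower bound makes $r^{-2\tau-2}$ integrable. It also ensures that a vector field of size $O(r^{-2\tau-1})$ has no flux at infinity. Write
\[
 L=-4\Delta+\Scal ,
\]
acting on functions or on spinors, where $\Delta=-\nabla^*\nabla$. Apart from textbook facts, the argument quotes two results.

\begin{itemize}
\item[(A)] \cite[Thm.\ 9.2(d)]{LP} If $L:\Ct\to C^{0,\alpha}_{-\tau-2}$, acting on functions, is injective, then it is an isomorphism.
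\item[(B)] \cite[Thm.\ 2.2(i) and its proof]{L} Along an AE Ricci flow, the estimates \eqref{eq:AE} persist in the same coordinates, uniformly on compact time intervals.
\end{itemize}

The end is simply connected, so the orthonormal frame $e_i=\sum_j(g^{-1/2})_{ij}\partial_j$ lifts to the spin structure and trivializes the spinor bundle there. In this trivialization, the Hermitian product and Clifford multiplication by $e_i$ are constant and independent of $g$. The connection is $\nabla=d+\Gamma$, where $\Gamma$ is linear in $\partial g$ with coefficients that are smooth functions of $(g_{ij})$.

Changing $\psi_0$ on a compact set does not affect admissibility. So let $\psi_0$ be a constant unit vector in this trivialization, multiplied by a cutoff function which vanishes near $K$ and equals $1$ near infinity. Then $\psi_0$ is a spinor for all metrics at once, and no other comparison of spinor bundles is needed.

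\subsection{Weighted Dirac operator.}

Put $u=e^{-f/2}$ and $\Delta_f=\Delta-\nabla_{\nabla f}$. For a spinor $\psi$, and a function or spinor $v$, the product rule gives
\begin{equation}\label{eq:conj}
 D(u\psi)=uD_f\psi,\qquad L(uv)=u(-4\Delta_fv+\Scal_fv).
\end{equation}
In particular $Lu=u\Scal_f$. The Lichnerowicz formula says that $4D^2=L$ on spinors, and \eqref{eq:conj} turns it into Perelman's formula $4D_f^2=-4\Delta_f+\Scal_f$.

Let $V=\sum_i\Rea\langle\psi,\nabla_i\psi+e_i\cdot D_f\psi\rangle e_i$, in any local orthonormal frame. Clifford multiplication is skew-Hermitian, so
\[
 e^{f}\Div(e^{-f}V)=|\nabla\psi|^2+\Rea\langle\psi,\Delta_f\psi\rangle-|D_f\psi|^2+\Rea\langle\psi,D_f^2\psi\rangle .
\]
Therefore
\begin{equation}\label{eq:div}
 \big(4|\nabla\psi|^2-4|D_f\psi|^2+\Scal_f|\psi|^2\big)e^{-f}=4\Div(e^{-f}V).
\end{equation}

\section{Variational formulas}\label{sec:var}

Dots denote variations, and $\sigma=\frac12\tr\dot g-\dot f$, so that $\partial_t(e^{-f}dV)=\sigma e^{-f}dV$. The first lemma is Perelman's computation \cite[\S1.1]{P}.

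\begin{lemma}\label{lem:perelman}
If $\dot g$ and $\dot f$ have compact support, then
\[
 \int_M\partial_t\big(\Scal_fe^{-f}dV\big)=\int_M\big(\sigma\Scal_f-\langle\dot g,\Ric_f\rangle\big)e^{-f}dV .
\]
\end{lemma}

\begin{proof}
Write $\Scal_f=\Scal+|\nabla f|^2+2\Delta_ff$. The form $(\Delta_ff)e^{-f}dV$ is exact and does not contribute to the left side. The standard formula $\dot\Scal=\Div\Div\dot g-\Delta\tr\dot g-\langle\dot g,\Ric\rangle$ gives
\[
 \partial_t\big(\Scal+|\nabla f|^2\big)
 =\big[\Div\Div\dot g-\dot g(\nabla f,\nabla f)\big]-\langle\dot g,\Ric\rangle-\Delta_f\tr\dot g-2\langle\nabla f,\nabla\sigma\rangle .
\]
Integrate by parts against $e^{-f}dV$. The bracket becomes $-\langle\dot g,\Hess_f\rangle$, the term $\Delta_f\tr\dot g$ disappears, and the last term becomes $2\sigma\Delta_ff$. The variation of the measure adds $\sigma(\Scal+|\nabla f|^2)$.
\end{proof}

By \eqref{eq:H}, $\Ham=\int_M\ell$, where
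\[
 \ell=\Big(4|\nabla\psi|^2-4|D_f\psi|^2+\Scal_f(|\psi|^2-1)\Big)e^{-f}dV .
\]

\begin{proposition}[Variation of $\Ham$]\label{prop:var}
For an AE metric $g$ and an admissible pair $(\psi,f)$, the integral $\Ham=\Ham(g,f)$ is finite and independent of $\psi$. Along every $C^1$ family $(g_t,f_t)$,
\begin{equation}\label{eq:var}
 \frac{d}{dt}\Ham=\int_M\big(\langle\dot g,\Ric_f\rangle-\sigma\Scal_f\big)e^{-f}dV .
\end{equation}
\end{proposition}

\begin{proof}
Consider a $C^1$ family $z_t=(g_t,f_t,\psi_t)$ in which either $g_t$ is constant or $\psi_t=\psi_0$. It is enough to show that $\int_M\ell$ is finite and satisfies \eqref{eq:var} along such families. Independence of $\psi$ then follows by joining $\psi$ to $\psi_0$ by a segment, because $\dot\psi$ does not appear in \eqref{eq:var}.

\emph{Step 1: $\ell$ is quadratic at infinity.}
Near infinity, use the trivialization of Section \ref{sec:AE} to set
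\[
 y=(g_{ij}-\delta_{ij},\,f,\,\psi-\psi_0),\qquad J=(y,\,r\partial y,\,r^2\partial^2y)=O(r^{-\tau}).
\]
Each of
\[
 r\nabla\psi,\qquad rD_f\psi,\qquad r^2\Scal_f,\qquad|\psi|^2-1
\]
is a smooth function of $J$ which vanishes at $J=0$. Every term of $r^2\ell$ contains two of these factors. Hence $\ell=r^{-2}F(J)\,dx$ for a smooth function $F$ with $F(0)=0$ and $dF(0)=0$. It follows that $\ell$ and its linearization $\ell'(\dot z)=r^{-2}dF_J(\dot J)\,dx$ satisfy
\begin{equation}\label{eq:dom}
 |\ell|\le Cr^{-2\tau-2},\qquad|\ell'(\dot z)|\le Cr^{-2\tau-2}\,\|\dot z\|_{C^2_{-\tau}},
\end{equation}
locally uniformly in $t$. On the remaining compact set these bounds hold because $\ell$ is a smooth function of the 2-jet of $z$. Thus $\int_M\ell$ is finite, and its derivative is $\int_M\ell'(\dot z)$.

\emph{Step 2: compactly supported variations.}
By \eqref{eq:div},
\[
 \ell=-\Scal_fe^{-f}dV+4\,d\big(e^{-f}\iota_VdV\big).
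\]
If $\dot z$ has compact support, the linearization of the last term is the exterior derivative of a compactly supported form. Stokes' theorem and Lemma \ref{lem:perelman} then give
\begin{equation}\label{eq:lin}
 \int_M\ell'(\dot z)=\int_M\big(\langle\dot g,\Ric_f\rangle-\sigma\Scal_f\big)e^{-f}dV .
\end{equation}

\emph{Step 3: general variations.}
Let $\chi$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Apply \eqref{eq:lin} to $\chi(r/j)\dot z$. These variations equal $\dot z$ on $\{r<j\}$ and are bounded in $C^2_{-\tau}$ independently of $j$. By \eqref{eq:dom}, and because $\Ric_f$ and $\Scal_f$ are $O(r^{-\tau-2})$, both integrands are bounded by a fixed multiple of $r^{-2\tau-2}$. Dominated convergence as $j\to\infty$ gives \eqref{eq:lin} for $\dot z$.
\end{proof}

\section{The energy functional}\label{sec:energy}

\subsection{Critical points.}

To speak of the gradient of $\kappa$, one needs it to be defined on an open set of metrics, and the condition $\Scal\ge0$ is not open. So let $\U$ be the set of AE metrics for which $\Scal_f=0$ has an admissible solution. By \eqref{eq:conj}, this means that $Lu=0$ has a positive solution with $u-1\in\Ct$.

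\begin{lemma}\label{lem:exist}
\begin{enumerate}
\item[\rm(a)] Every AE metric with $\Scal\ge0$ lies in $\U$.
\item[\rm(b)] For $g\in\U$, the system \eqref{eq:system} has exactly one admissible solution $(\psi_g,f_g)$, and it is smooth.
\item[\rm(c)] If $g_t$ is a $C^1$ family with $g_0\in\U$, then for small $t$, $g_t\in\U$ and $f_{g_t}$ is a $C^1$ family.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the maximum principle, $L$ is injective on decaying functions. By (A), $u=1-L^{-1}\Scal$ is defined and solves $Lu=0$. It tends to $1$ at infinity, so it is positive by the strong maximum principle.

(b) Let $f$ be admissible with $\Scal_f=0$, and let $u=e^{-f/2}$. By \eqref{eq:conj}, $Lw=-4u\Delta_f(w/u)$. So $L$ inherits the maximum principle from $\Delta_f$: if $Lw\le0$ wherever $w>0$, and $w\to0$ at infinity, then $w\le0$. The same holds on $M_j=\{r\le j\}$, for large $j$, if $w\le0$ on $\partial M_j$. In particular $L$ is injective on decaying functions. By (A) it is invertible, and $u=1-L^{-1}\Scal$ is unique.

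By \eqref{eq:conj}, it remains to find a unique $\phi=u\psi$ with $D\phi=0$ and $\phi-\psi_0\in\Ct$. For a spinor $\xi$, Kato's inequality gives $L|\xi|\le|L\xi|$ wherever $\xi\ne0$. Hence a solution of $L\xi=0$ is zero if it decays at infinity, or if it is defined on $M_j$ and vanishes on $\partial M_j$. The first fact shows that $\phi$ is unique. The second, with the Fredholm alternative, gives solutions of
\[
 L\xi_j=-L\psi_0\ \text{ on }M_j,\qquad\xi_j=0\ \text{ on }\partial M_j .
\]
Choose $C$ with $|L\psi_0|\le Cr^{-\tau-2}$, and let $b$ be the function $L^{-1}(Cr^{-\tau-2})$. The maximum principle, applied to $-b$ and then to $|\xi_j|-b$, gives $|\xi_j|\le b=O(r^{-\tau})$. By interior Schauder estimates, rescaled on dyadic annuli, a subsequence converges locally to some $\xi\in\Ct$. Then $\phi=\psi_0+\xi$ solves $L\phi=0$. Both $u$ and $\phi$ are smooth by elliptic regularity. Finally, $D\phi$ decays and $LD\phi=DL\phi=0$, so $D\phi=0$.

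(c) The scalar operators $L_t:\Ct\to C^{0,\alpha}_{-\tau-2}$ are $C^1$ in $t$ in operator norm, $\Scal_{g_t}$ is $C^1$ in $C^{0,\alpha}_{-\tau-2}$, and $L_0$ is invertible. So $u_t=1-L_t^{-1}\Scal_{g_t}$ is defined and $C^1$ for small $t$. It stays positive because $\inf u_0>0$, and $f_{g_t}=-2\log u_t$.
\end{proof}

The definition $\kappa(g)=\int_M|\nabla\psi_g|^2e^{-f_g}dV$ therefore makes sense on all of $\U$. Evaluating \eqref{eq:H} at $(\psi_g,f_g)$ gives
\begin{equation}\label{eq:kappa}
 4\kappa(g)=\Ham(g,f_g).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
The first assertion is Lemma \ref{lem:exist}(a) and (b). Given an admissible $f$, put $v=e^{(f_g-f)/2}-1$. Join $f_g$ to $f$ by the weights $f_t$, $0\le t\le1$, defined by
\[
 u_t=e^{-f_t/2}=e^{-f_g/2}(1+tv).
\]
By \eqref{eq:conj}, $\dot f_t\,\Scal_{f_t}e^{-f_t}=-2\dot u_tLu_t=8t\,v(\Delta_{f_g}v)e^{-f_g}$. Insert this in \eqref{eq:var} and integrate by parts, using $v\nabla v=O(r^{-2\tau-1})$:
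\begin{equation}\label{eq:ray}
 \frac{d}{dt}\Ham(g,f_t)=-8t\int_M|\nabla v|^2e^{-f_g}dV=-2t\int_M|\nabla(f-f_g)|^2e^{-f}dV .
\end{equation}
Integrating over $[0,1]$ and using \eqref{eq:H} and \eqref{eq:kappa} proves \eqref{eq:normal}.

The spinor $\psi^f=e^{(f-f_g)/2}\psi_g$ is admissible and satisfies $D_f\psi^f=0$. So \eqref{eq:normal} gives
\[
 \min_\psi\E_g(\psi,f)=4\kappa(g)-\int_M|\nabla(f-f_g)|^2e^{-f}dV ,
\]
which is largest exactly when $f=f_g$. The pair $(\psi_g,f_g)$ is critical because both squared quantities in \eqref{eq:normal} vanish there.

Conversely, let $(\psi,f)$ be critical. Along the spinors $\psi^f+t(\psi-\psi^f)$, the energy is a constant plus $4t^2\int_M|D_f\psi|^2e^{-f}dV$. It is stationary at $t=1$, so $D_f\psi=0$. By \eqref{eq:H}, $\E_g$ and $\Ham$ then have the same first variation at $(\psi,f)$, so \eqref{eq:ray} vanishes at $t=1$. Thus $f=f_g$, and $\psi=\psi_g$ by Lemma \ref{lem:exist}(b).
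\end{proof}

\subsection{Ricci flow monotonicity.}

The main theorem follows by differentiating \eqref{eq:kappa}.

\begin{proof}[Proof of Theorem \ref{thm:mono}]
Theorem \ref{thm:crit} supplies the critical point at each time. Let $g_t$ be any $C^1$ family in $\U$, and write $f=f_{g_t}$. By Lemma \ref{lem:exist}(c), formula \eqref{eq:var} applies to the right side of \eqref{eq:kappa}. Since $\Scal_f=0$, it gives
\begin{equation}\label{eq:grad}
 \frac{d}{dt}\kappa(g_t)=\frac14\int_M\langle\dot g,\Ric_f\rangle e^{-f}dV .
\end{equation}
Hence $\operatorname{grad}\kappa=\frac14\Ric_f$, and the Ricci flow equation reads
\begin{equation}\label{eq:flow}
 \dot g=-2\Ric_f+2\Hess_f=-8\operatorname{grad}\kappa+\mathscr{L}_{\nabla f}g .
\end{equation}
This is the gradient flow statement.

Along an AE Ricci flow, (B) and the flow equation bound $\partial_tg$ and $\partial_t^2g$ in $C^3_{-\tau}$ on compact time intervals. So the flow is a $C^1$ family, and it lies in $\U$ because $\Scal\ge0$. The identities $\Div\Ric=\frac12d\Scal$ and $\Div\Hess_f=d\Delta f+\Ric(\nabla f)$ give
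\[
 \Div(e^{-f}\Ric_f)=\tfrac12e^{-f}d\Scal_f=0 .
\]
Thus $\langle\Hess_f,\Ric_f\rangle e^{-f}$ is the divergence of the vector field $e^{-f}\Ric_f(\nabla f)=O(r^{-2\tau-3})$, and its integral is zero. Substituting \eqref{eq:flow} into \eqref{eq:grad} now gives \eqref{eq:mono}.
\end{proof}

\begin{remark}
The spinor $\psi_g$ enters \eqref{eq:grad} only through \eqref{eq:kappa}, which is a statement about a single metric. The right side of \eqref{eq:kappa} can be computed with the fixed spinor $\psi_0$. This is why no regularity of $\psi_g$ in time, not even continuity, is required.
\end{remark}

\appendix
\section{Appendix}

\subsection{Faster decay.}\label{sec:fast}

Suppose that $\Scal\ge0$ and $\tau\ge n-2$. Then $g$ is AE of every order $\tau'\in(\frac{n-2}{2},n-2)$, and by uniqueness $(\psi_g,f_g)$ does not depend on $\tau'$. So \eqref{eq:normal}, \eqref{eq:mono} and \eqref{eq:grad} are already proved. It remains to see that $(\psi_g,f_g)$ is admissible for $\tau$ itself. The paths in the proof of Theorem \ref{thm:crit} are then admissible for $\tau$, and that proof applies unchanged.

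Put $v=e^{-f_g/2}-1$ and $\xi=e^{-f_g/2}\psi_g-\psi_0$, both in $C^{2,\alpha}_{-\tau'}$. By Schauder estimates for $Lv=-\Scal$ and $L\xi=-L\psi_0$, it suffices to show that $v$ and $\xi$ are $O(r^{-\tau})$.

If $\tau>n-2$, then $\Scal$ is integrable and the ADM mass is zero. The rigidity case of the positive mass theorem for spin manifolds \cite{W,LP} says that $(M,g)$ is then Euclidean space. So $v=0$, and the bounded harmonic spinor $\psi_0+\xi$ is parallel. Integrating $\nabla\xi=-\nabla\psi_0=O(r^{-\tau-1})$ inward from infinity gives $\xi=O(r^{-\tau})$.

If $\tau=n-2$, use the expansion $\Scal=\partial_j(\partial_ig_{ij}-\partial_jg_{ii})+O(r^{-2\tau-2})$. The divergence term has bounded flux through large spheres and $\Scal\ge0$, so $\Scal$ is integrable. Cut off $v$ and $\xi$ to the end and regard them as defined on $\R^n$. For the flat operators $\Delta_0$ and $D_0$, near infinity,
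\[
 4\Delta_0v=\Scal+O(r^{-n-\tau'}),\qquad D_0\xi=O(r^{1-n}).
\]
By Liouville's theorem, $v$ and $\xi$ are the convolutions of $\Delta_0v$ and $D_0\xi$ with the fundamental solutions, which have size $|x|^{2-n}$ and $|x|^{1-n}$ respectively. For $v(x)$, use $\Delta_0v=O(r^{-n})$ on the ball of radius $|x|/2$ about $x$, and $\Delta_0v\in L^1$ outside it. This gives $v=O(r^{2-n})$. For $\xi$, the identity $|x|^{1-n}*|x|^{1-n}=c_n|x|^{2-n}$, valid for $n\ge3$, gives $\xi=O(r^{2-n})$. \qed

\end{document}
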